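# Density fluctuations and weak disorder across the BCS-BEC crossover in the Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak on-site disorder affects the attractive Hubbard model at zero temperature when both the pairing and the density fields relax. Within unrestricted saddle-point (Bogoliubov-de Gennes) theory, we obtain the complete first-order corrections in the disorder variance $\kappa$ to the chemical potential, condensate fraction, superfluid fraction and sound speed, for every interaction $U$ and every filling $n\ne1$. In the BEC regime the depletions scale as $\kappa U^2/t^4$, which exceeds the pairing-only prediction by a factor of order $(U/t)^4$. At half filling the expansion in $\kappa$ diverges, and we solve this regime nonperturbatively on the square lattice, with error bounds. For every $U>0$ the relative condensate depletion is asymptotically $1/\ln(t^2/\kappa)$, with unit coefficient, and the superfluid fraction is depleted by at least as much. One formula describes the crossover to the perturbative regime upon doping.

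## I. Introduction

A random potential depletes a superfluid even in its ground state. In a dilute Bose gas in $d$ dimensions, the depletion is proportional to the variance $\kappa$ of the potential, and the relative loss of superfluid density is $4/d$ times that of the condensate. For $d=3$, sound also becomes faster [1–3]. Orso extended this expansion to the continuum BCS-BEC crossover [4], and Iskin recently carried it over to the attractive Hubbard model [5].

In Ref. [5] the pairing field responds to the disorder but the Hartree field does not. The resulting condensate depletion is $\kappa/4\Delta^2$ in the BEC regime, where superfluidity is predicted to be more robust near half filling. The competition with charge order at half filling is left there as an open problem. Other work indicates that the density channel matters. Numerical Bogoliubov-de Gennes studies find that Hartree shifts and phase relaxation are important at strong disorder [6,7], and a perturbative study of hard-core bosons finds slower sound [8]. Monte Carlo simulations at half filling show that disorder favors pairing over charge order [9]. This is an instance of random-field-induced order [10]. For classical spins, the induced anisotropy has been estimated self-consistently [11], and the order has been proved for the two-dimensional XY model [12].

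Here we include both channels. Away from half filling we obtain the full $O(\kappa)$ theory, with closed forms in the BEC regime. Near half filling on the square lattice we go beyond perturbation theory and prove, for every $U>0$, that
$$
\frac{n_c}{n_{c,0}}=1-f+O(\ell^{-5/4}),\qquad
\frac{D_s}{D_0}\le 1-f+O(\ell^{-5/4}), \tag{1}
$$
$$
f=\left[\ell+\frac{\pi D_0U^2}{4\Delta^2\chi_0}\frac{(n-1)^2}{\kappa}\right]^{-1},\qquad \ell=\ln\frac{t^2}{\kappa}. \tag{2}
$$
These relations hold as $\kappa\to0$ with $(n-1)^2=O(\kappa\ell/t^2)$. The constants $n_{c,0}$, $D_0$, $\Delta$ and $\chi_0$ are the condensate fraction, superfluid fraction, gap and compressibility of the clean half-filled system. All our results concern the unrestricted saddle point, which is also the level at which Ref. [5] obtains its disorder corrections.

Section II gives an exact form of the static action and the thermodynamic potential to order $\kappa$. Section III derives the observables for $n\neq1$. Section IV treats the vicinity of half filling, and Secs. V and VI establish the two relations in Eq. (1). We conclude in Sec. VII, and the Appendix proves the central estimate.

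## II. Saddle-Point Approach

### A. Static Action

We take a periodic hypercubic lattice of $N=L^d$ sites, with $L$ even, $d=2$ or $3$, and unit spacing. The Hamiltonian is
$$
\mathcal H=\sum_{ij\sigma}\hat\varepsilon_{ij}c^\dagger_{i\sigma}c_{j\sigma}+\sum_i(V_i-\mu)(n_i-1)-U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12).
$$
The hopping matrix $\hat\varepsilon$ has eigenvalues $\varepsilon_{\mathbf k}=-zt\gamma_{\mathbf k}$, where $z=2d$ and $\gamma_{\mathbf k}=d^{-1}\sum_\alpha\cos k_\alpha$. The variables $V_i/\sqrt\kappa$ are independent and share a fixed bounded distribution with zero mean and unit variance. We write $\langle\cdot\rangle_{\mathbf k}$ and $\int_{\mathbf q}$ for normalized Brillouin-zone sums, and $\langle\!\langle\cdot\rangle\!\rangle$ for the average over sites and disorder.

Decoupling the interaction with a static field $\boldsymbol\phi_i$ gives
$$
N\Omega[\boldsymbol\phi]=\frac1U\sum_i|\boldsymbol\phi_i|^2-\frac12{\rm Tr}|H|,\qquad
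H=(\hat\varepsilon+V-\mu)\tau_z-\boldsymbol\phi\cdot\boldsymbol\tau , \tag{3}
$$
where the $\tau_a$ are Pauli matrices in Nambu space. The thermodynamic potential $\Omega$ is the disorder average of the global minimum. Let $P_\pm=(1\pm{\rm sgn}H)/2$. At a minimum, $\boldsymbol\phi_i=\frac U2{\rm tr}[\boldsymbol\tau(P_-)_{ii}]$, so that $|\boldsymbol\phi_i|\le U/2$. The components $\phi^{x,y}_i$ form the pairing field, and $\phi_i^z=U(n_i-1)/2$ is the Hartree field.

In terms of $\mathbf b_i=\boldsymbol\phi_i-(V_i-\mu)\hat{\mathbf z}$, we have $H=\hat\varepsilon\tau_z-\mathbf b\cdot\boldsymbol\tau$ and
$$
N\Omega[\mathbf b]=\frac1U\sum_i|\mathbf b_i|^2-\frac12{\rm Tr}|H|+\frac1U\sum_i\big[2(V_i-\mu)b_i^z+(V_i-\mu)^2\big]. \tag{4}
$$
The disorder is now only a linear source for $b^z$.

### B. Exact Form of the Clean Action

For $V=0$, the uniform solution is $\mathbf b=(\Delta,0,\tilde\mu)$ with $\tilde\mu=\mu+U(n-1)/2$. It satisfies
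$$
\frac1U=\Big\langle\frac1{2E}\Big\rangle_{\mathbf k},\qquad 1-n=\Big\langle\frac\xi E\Big\rangle_{\mathbf k}, \tag{5}
$$
where $\xi=\varepsilon_{\mathbf k}-\tilde\mu$ and $E=\sqrt{\xi^2+\Delta^2}$. We also regard $\xi$ and $E$ as operators.

For any positive operator $R$,
$$
{\rm Tr}|H|=\tfrac12{\rm Tr}(R+R^{-1}H^2)-\tfrac12{\rm Tr}\big[(|H|-R)R^{-1}(|H|-R)\big]. \tag{6}
$$
Choose $R=E$ and write $H=\xi\tau_z-\boldsymbol\beta\cdot\boldsymbol\tau$. Equation (5) gives, up to a constant,
$$
\tfrac14{\rm Tr}(E^{-1}H^2)=\sum_i\big[|\boldsymbol\beta_i|^2/U+(n-1)\beta_i^z\big].
$$
This cancels the field dependence of the first term in Eq. (3). For an arbitrary field, the clean energy above the uniform solution is therefore exactly
$$
G(Y)=\tfrac14{\rm Tr}\big[(|H|-E)E^{-1}(|H|-E)\big],\qquad Y=H^2-E^2, \tag{7}
$$
with $|H|=\sqrt{E^2+Y}$. This refines the concavity bounds of Bach, Lieb and Solovej [13] by retaining the remainder.

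The only nonzero elements of $Y$ are $Y_{ii}=|\mathbf b_i|^2-\tilde\mu^2-\Delta^2$ and, for nearest neighbors,
$$
Y_{ij}=t\big[\beta_i^z+\beta_j^z+i\,\big(\hat{\mathbf z}\times(\boldsymbol\beta_j-\boldsymbol\beta_i)\big)\cdot\boldsymbol\tau\big].
$$
Thus $G=0$ requires a uniform pairing field and a staggered $\beta^z$. For $n\ne1$ we have $\tilde\mu\ne0$, and $Y_{ii}=0$ then forces $\beta^z=0$. The uniform state is in this case the only minimum, up to a global phase.

### C. Thermodynamic Potential

The quadratic part of Eq. (7) is
$$
G_2(Y)=\frac12\sum_{\mathbf{kk}'}g\,{\rm tr}(Y_{\mathbf{kk}'}Y_{\mathbf k'\mathbf k}),\qquad g=\frac1{4EE'(E+E')}, \tag{8}
$$
where primes refer to $\mathbf k'=\mathbf k+\mathbf q$. Linearizing $Y$ gives $G_2=\sum_{\mathbf q}\delta\mathbf b_{\mathbf q}^\dagger M_{\mathbf q}\delta\mathbf b_{\mathbf q}$, with
$$
\begin{aligned}
M^{yy}&=K_{\mathbf q}\equiv\langle(\xi-\xi')^2g\rangle_{\mathbf k},& M^{xx}&=K_{\mathbf q}+4\Delta^2\langle g\rangle_{\mathbf k},\\
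M^{zz}&=\langle(\xi+\xi')^2g\rangle_{\mathbf k},& M^{xz}&=-2\Delta\langle(\xi+\xi')g\rangle_{\mathbf k}.
\end{aligned} \tag{9}
$$
By the Cauchy-Schwarz inequality, $\mathcal D=M^{xx}M^{zz}-(M^{xz})^2\ge K_{\mathbf q}M^{zz}$, with equality only if $\xi+\xi'$ is independent of $\mathbf k$. Hence $\mathcal D>0$ unless $n=1$ and $\mathbf q=\boldsymbol\pi\equiv(\pi,\dots,\pi)$.

For $n\ne1$ the minimum on a finite lattice is thus nondegenerate apart from its phase, and it depends analytically on a weak potential. Minimizing Eq. (4) gives the exact term of order $\kappa$,
$$
\delta\Omega=-\frac\kappa2\int_{\mathbf q}\chi_{\mathbf q},\qquad
\chi_{\mathbf q}=\frac2{U^2}\big[(M_{\mathbf q}^{-1})^{zz}-U\big]. \tag{10}
$$

If the Hartree field is frozen instead, then $\delta b^z=-V$, and $\chi_{\mathbf q}$ is replaced by $\chi^{\rm p}_{\mathbf q}=2(1/U-\mathcal D/M^{xx})$. Using Eq. (5), this reproduces the disorder term $\Omega^d_{\rm F}+\Omega^d_{\rm B}$ of Ref. [5]. The two susceptibilities obey the familiar random-phase relation $\chi=\chi^{\rm p}/(1-U\chi^{\rm p}/2)$ [14]. In the BEC regime $\chi^{\rm p}\to2/U$, so the omitted denominator nearly vanishes.

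## III. BCS-BEC Crossover

### A. First-Order Corrections

We count the pairs with zero center-of-mass momentum, $n_c=\langle\bar\alpha_{\mathbf k}^2\rangle_{\mathbf k}$, where $\bar\alpha_{\mathbf k}$ is the disorder-averaged pair amplitude. Its clean value is $\alpha_{\mathbf k}=\Delta/2E$. To generate the observables, we add a phase twist $\mathbf Q$ and a pairing source $\lambda\alpha_{\mathbf k}$, with $\alpha_{\mathbf k}$ held fixed:
$$
H_{\mathbf k}=\frac{\varepsilon_{\mathbf k+\mathbf Q}-\varepsilon_{\mathbf k-\mathbf Q}}2+\Big(\frac{\varepsilon_{\mathbf k+\mathbf Q}+\varepsilon_{\mathbf k-\mathbf Q}}2-\tilde\mu\Big)\tau_z-(\Delta+\lambda\alpha_{\mathbf k})\tau_x .
$$
Here $\Delta$ and $\tilde\mu$ solve the clean self-consistency equations at given $(n,\mathbf Q,\lambda)$. If $E^\pm_{\mathbf k}$ and $P^\pm_{\mathbf k}$ are the eigenvalues and projectors of $H_{\mathbf k}$, second-order perturbation theory generalizes Eq. (9) to
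$$
M^{ab}_{\mathbf q}=\frac{\delta_{ab}}U-\frac12\sum_\pm\bigg\langle\frac{{\rm tr}(P^\pm_{\mathbf k}\tau_aP^\mp_{\mathbf k+\mathbf q}\tau_b)}{|E^\pm_{\mathbf k}-E^\mp_{\mathbf k+\mathbf q}|}\bigg\rangle_{\mathbf k}. \tag{11}
$$

Equation (10) holds with this matrix. To first order, it is also the shift of the energy $\mathcal E$ at fixed $n$. We have $\mu=\partial_n\mathcal E$, $\partial_\lambda\mathcal E=-2\langle\alpha_{\mathbf k}\bar\alpha_{\mathbf k}\rangle_{\mathbf k}$ and $D_s=\partial^2_{Q_x}\mathcal E$, while the sound speed follows from $c_s^2=D_s\,\partial_n\mu$ [2,5]. With $I(n,\mathbf Q,\lambda)=\frac12\int_{\mathbf q}\chi_{\mathbf q}$, these relations give
$$
\delta\mu=-\kappa\,\partial_nI,\quad \delta n_c=\kappa\,\partial_\lambda I,\quad \delta D_s=-\kappa\,\partial^2_{Q_x}I,\quad
\frac{\delta c_s^2}{c_0^2}=\frac{\delta D_s}{D_0}-\kappa\chi_0\,\partial_n^2I. \tag{12}
$$
The derivatives are total derivatives at $\mathbf Q=\lambda=0$, so the shifts of $\Delta$ and $\tilde\mu$ are included. The clean values are $D_0=\langle\Delta^2(\partial_{k_x}\varepsilon)^2/E^3\rangle_{\mathbf k}$ and $\chi_0=\chi_{\mathbf q=0}$.

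### B. BEC Regime

For $U\gg t$, expanding Eq. (3) to second order in $t$ gives the pseudospin energy [15]
$$
N\mathcal E=\frac J4\sum_{\langle ij\rangle}\big[x_ix_j-s_is_j\cos(\vartheta_j-\vartheta_i+2\mathbf Q\cdot\mathbf r_{ij})\big]+\sum_iV_ix_i+{\rm const}.
$$
Here $J=4t^2/U$, $x_i=n_i-1$, $s_i=\sqrt{1-x_i^2}$, and $\vartheta_i$ is the pair phase. Its Hessian about the uniform values $x$ and $s$ yields $\delta x_{\mathbf q}=-\chi_{\mathbf q}V_{\mathbf q}$, with
$$
\chi_{\mathbf q}=\frac{4s^2}{zJ\Lambda_{\mathbf q}},\qquad \Lambda_{\mathbf q}=1+(1-2x^2)\gamma_{\mathbf q}. \tag{13}
$$
The same result follows from Eq. (9), where $M^{xx}\to s^2/U$ and $\mathcal D\to2zt^2\Lambda_{\mathbf q}/U^4$.

The observables now follow from $s_i=s-x\,\delta x_i/s-\delta x_i^2/2s^3+\cdots$. The condensate fraction is $\langle\!\langle s_i\rangle\!\rangle^2/4$. The ratio $D_s/J$ is the effective conductance of a network with bond conductances $s_is_j$. To second order, this equals the mean conductance minus $s^{-2}$ times its variance, with each Fourier mode weighted by $\sin^2(q_x/2)/\sum_\alpha\sin^2(q_\alpha/2)$. Finally, $\partial_n^2I$ follows from Eq. (13). In terms of $\tilde\kappa=\kappa U^2/z^2t^4$, we find
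$$
\begin{aligned}
\frac{\delta n_c}{n_{c,0}}&=-\tilde\kappa\int_{\mathbf q}\frac1{\Lambda_{\mathbf q}^2},\\
\frac{\delta D_s}{D_0}&=-\tilde\kappa\int_{\mathbf q}\frac1{\Lambda_{\mathbf q}^2}\Big[1-x^2\gamma_{\mathbf q}+\frac{2x^2\sin^2q_x}{d\,(1-\gamma_{\mathbf q})}\Big],\\
\frac{\delta c_s^2}{c_0^2}&=\frac{\delta D_s}{D_0}+\tilde\kappa\int_{\mathbf q}(1-\gamma_{\mathbf q})\Big[\frac1{2\Lambda_{\mathbf q}^2}+\frac{4x^2\gamma_{\mathbf q}}{\Lambda_{\mathbf q}^3}\Big].
\end{aligned} \tag{14}
$$

On the square lattice, the first line integrates to
$$
n_{c,0}-n_c=\frac{\kappa U^2}{128\pi t^4}\,\frac{\mathsf E(1-2x^2)}{x^2}, \tag{15}
$$
where $\mathsf E(k)$ is the complete elliptic integral of the second kind with modulus $k$. The depletion grows as $U^2$, whereas that of Ref. [5] falls as $U^{-2}$. The example $U=20t$, $\kappa=0.1t^2$ considered there has $\tilde\kappa=2.5$. Since $\int_{\mathbf q}\Lambda_{\mathbf q}^{-2}\ge1$, it lies outside the perturbative regime.

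### C. Dilute and Half-Filled Limits

For $n\to0$ the integrals are dominated by small $\mathbf q$, where $\Lambda_{\mathbf q}\simeq q^2/z+4n$. The three relative shifts in Eq. (14) are then in the ratio $-1:-4/d:(d-4/d)$, as for the Bose gas [1,2]. The effective repulsion between molecules is $8zt^2/U$, which replaces the value $2U$ of Ref. [5].

For $n\to1$ the dominant region is $\mathbf q\simeq\boldsymbol\pi$, where $\Lambda_{\mathbf q}\simeq|\mathbf q-\boldsymbol\pi|^2/z+2x^2$. The ratio becomes $-1:-1:(d-4)$. Disorder therefore slows sound near half filling, and in three dimensions the shift changes sign with $n$. The shifts diverge as $|n-1|^{d-4}$, so half filling needs a nonperturbative treatment.

## IV. Vicinity of Half Filling

From now on $d=2$ and $t=1$, and $\Delta$, $E$, $K$, $D_0$ and $\chi_0$ refer to the clean half-filled system. We fix $U>0$ and $C_0>0$, and assume $\mu^2\le C_0\kappa\ell$. All estimates hold for sufficiently small $\kappa$ and then all sufficiently large $L$. The constants $c,C>0$ depend only on $U$, $C_0$ and the disorder distribution. We use $\|w\|_p=\langle\!\langle|w|^p\rangle\!\rangle^{1/p}$ and $\|w\|=\|w\|_2$. For operators, $\|Y\|^2$ is the disorder average of ${\rm Tr}(Y^\dagger Y)/N$.

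### A. Pseudospin Representation

Let $\eta_i=\pm1$ label the sublattices, and define $\boldsymbol\Phi_i=(b_i^x,b_i^y,\eta_ib_i^z)$. Conjugation by $\tau_z$ on the odd sublattice turns $H$ into $\hat\varepsilon-\eta\,\boldsymbol\Phi\cdot\boldsymbol\tau$, so that
$$
Y_{ii}=\rho_i\equiv|\boldsymbol\Phi_i|^2-\Delta^2,\qquad Y_{ij}=\eta_j(\nabla_{ij}\boldsymbol\Phi)\cdot\boldsymbol\tau ,
$$
where $\nabla_{ij}\boldsymbol\Phi=\boldsymbol\Phi_j-\boldsymbol\Phi_i$. We denote this linear map by $Y[\rho,\nabla\boldsymbol\Phi]$. With $h_i=-\eta_i(V_i-\mu)/U$, Eq. (4) becomes
$$
N\Omega[\boldsymbol\Phi]=N\Omega_0+G(Y)-2\sum_ih_i\Phi_i^z+\frac1U\sum_i(V_i-\mu)^2, \tag{16}
$$
where $\Omega_0$ is the clean half-filled value. This is an $O(3)$-invariant energy in a uniaxial random field.

We write $\boldsymbol\Phi_i=(\Delta+r_i)\boldsymbol\nu_i$, with $\boldsymbol\nu_i$ a unit vector. The component $\psi_i=\nu_i^z$ measures the local tilt from pairing toward charge order. From Eqs. (5), (9) and (10),
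$$
K_{\mathbf q}=\frac{D_0q^2}{8\Delta^2}+O(q^4),\quad K_{\mathbf q}\ge cq^2,\quad M^{xx}_{\boldsymbol\pi}=\frac1U,\quad \frac{\chi_0}2=\frac1{U^2K_{\boldsymbol\pi}}-\frac1U. \tag{17}
$$

### B. Thermodynamic Potential

We introduce transverse and longitudinal responses to $h$,
$$
u=(K+m^2)^{-1}h,\qquad v=(M^{xx})^{-1}h,\qquad m^2=\frac{2\kappa\ell}{\pi D_0U^2}+\frac{\chi_0\mu^2}{2\Delta^2}. \tag{18}
$$
For any configuration $\boldsymbol\Phi$, let $Y_0=Y[\rho^0,\mathbf p]$, where
$$
\rho_i^0=2\Delta\psi_iv_i,\qquad \mathbf p_{ij}=(\nabla_{ij}u)(\hat{\mathbf z}-\psi_i\boldsymbol\nu_i)+(\nabla_{ij}v)\,\psi_i\boldsymbol\nu_i , \tag{19}
$$
and each bond is oriented from $i$ to $j$ along a positive axis. This is the linear response about the local direction $\boldsymbol\nu_i$. It is a variational counterpart of the change of variables used for the classical XY model in Ref. [12]. We measure the departure from it by
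$$
Z=\|Y-Y_0\|^2+m^2\|\Delta\psi-u\|^2 .
$$

The Appendix proves that, for every uniformly bounded and possibly disorder-dependent configuration, the disorder-averaged potential obeys
$$
cZ-C\kappa\ell^{-1/2}\le\Omega[\boldsymbol\Phi]-\Omega_*\le CZ+C\kappa\ell^{-1/2}, \tag{20}
$$
where $\Omega_*=\Omega_0+(\kappa+\mu^2)/U-\langle\!\langle hu\rangle\!\rangle$. It also gives a configuration with $Z\le C\kappa/\ell$. Since minimizers are uniformly bounded, it follows that
$$
\Omega=\Omega_0-\frac{\chi_0\mu^2}2+\frac\kappa U-\frac\kappa{U^2}\int_{\mathbf q}\frac1{K_{\mathbf q}+m^2}+O(\kappa\ell^{-1/2}). \tag{21}
$$
The leading disorder term is $-2\Delta^2\kappa\ell/(\pi D_0U^2)$.

Equation (20) also shows that every minimizer has $Z\le C\kappa\ell^{-1/2}$. Together with $\|Y_0\|^2\le C\kappa\ell$ from Eq. (A1), this gives
$$
\|\Delta\psi-u\|\le C\ell^{-3/4},\qquad \|Y\|^2\le C\kappa\ell . \tag{22}
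$$

### C. Number Equation and Mean-Square Tilt

The potential $\Omega$ is concave in $\mu$, so $n-1=-\partial_\mu\Omega$ lies between the forward and backward difference quotients of $-\Omega$. Evaluating these from Eq. (21) with step $\kappa^{1/2}\ell^{-1/4}$ gives
$$
n-1=\chi_0\mu+O(\kappa^{1/2}\ell^{-1/4}). \tag{23}
$$
Next, Eqs. (17) and (18) give
$$
\frac{\|u\|^2}{\Delta^2}=\frac{\kappa}{U^2\Delta^2}\int_{\mathbf q}\frac1{(K_{\mathbf q}+m^2)^2}+O(\mu^2)=\frac{2\kappa}{\pi D_0U^2m^2}+O(\kappa\ell).
$$
By Eq. (23), this equals $f+O(\ell^{-7/4})$, with $f$ defined in Eq. (2). Combining it with Eq. (22), we obtain
$$
\langle\!\langle\psi^2\rangle\!\rangle=f+O(\ell^{-5/4}),\qquad \langle\!\langle\psi^4\rangle\!\rangle=O(\ell^{-3/2}). \tag{24}
$$
The second relation uses $|\psi|\le1$, which implies $\psi^4\le Cu^4+C(\Delta\psi-u)^2$.

## V. Condensate Fraction

We first show that the pairing field can be chosen real and nonnegative, by an argument of the type used in Ref. [13]. In the original frame, write a minimizing projector as
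$$
P_-=\begin{pmatrix}\varrho_\uparrow&\alpha\\ \alpha^\dagger&1-\varrho_\downarrow\end{pmatrix}.
$$
After $\boldsymbol\phi$ is eliminated, $\alpha$ enters the energy only through $-U\sum_i|\alpha_{ii}|^2$. Let $\varrho$ be the entrywise real part of $(\varrho_\uparrow+\varrho_\downarrow)/2$, and let $\alpha'=\sqrt{\varrho(1-\varrho)}$. The projector built from $\varrho$ and $\alpha'$ has the same kinetic energy and densities.

Since $\alpha\alpha^\dagger=\varrho_\uparrow(1-\varrho_\uparrow)$ and $\alpha^\dagger\alpha=\varrho_\downarrow(1-\varrho_\downarrow)$, polar decomposition and the operator concavity of $\sqrt{y(1-y)}$ give
$$
|\alpha_{ii}|\le\tfrac12\big(\sqrt{\alpha\alpha^\dagger}+\sqrt{\alpha^\dagger\alpha}\big)_{ii}\le\alpha'_{ii}.
$$
The new projector is therefore also a minimizer. We use it, so that $\nu_i^x=\sqrt{1-\psi_i^2}$.

Because $Y=|H|(|H|-E)+(|H|-E)E$ and $E\ge\Delta$, we have $\||H|-E\|\le\|Y\|/\Delta$. Equation (22) then gives
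$$
\big\||H|-E\big\|+\big\|{\rm sgn}H-HE^{-1}\big\|\le C\sqrt{\kappa\ell}. \tag{25}
$$
This does not require a gap in the disordered spectrum. To the same accuracy in norm, $\alpha_{ij}=b_i^x(E^{-1})_{ij}/2$. Consequently,
$$
n_c=n_{c,0}\big\langle\!\big\langle\sqrt{1-\psi^2}\big\rangle\!\big\rangle^2+O(\sqrt{\kappa\ell})=n_{c,0}\big[1-f+O(\ell^{-5/4})\big], \tag{26}
$$
which is the first relation in Eq. (1). The definition $N^{-1}\sum_{ij}|\alpha_{ij}|^2$ of Ref. [5] gives $n_{c,0}\langle\!\langle1-\psi^2\rangle\!\rangle$ to the same accuracy, and hence the same law.

At $n=1$, all dependence on $U$ drops out of the leading term. As a check, consider $(n-1)^2\gg\kappa\ell$ in the BEC regime, where $\Delta=U/2$, $D_0=J$ and $\chi_0=1/2J$. Equation (2) then gives $f=\kappa/(2\pi J^2x^2)$, in agreement with the $x\to0$ limit of Eq. (15).

## VI. Superfluid Fraction

A twist along $x$ changes $H$ into $H+QH'+Q^2H''/2+\cdots$. In the frame of Sec. IV A, $H'=\varepsilon'\tau_z$ and $H''=\varepsilon''$, where primes now denote $k_x$ derivatives. We obtain an upper bound on the twisted energy by freezing $\boldsymbol\Phi$ and rotating $P_-$ by $e^{Q(X-X^\dagger)}$, with $X=P_+XP_-$. The bound is exact at $Q=0$, so the symmetric second derivative satisfies
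$$
ND_s\le{\rm Tr}(P_-H'')+4\,{\rm Re\,Tr}(X^\dagger H')+2\,{\rm Tr}(X^\dagger|H|X+X|H|X^\dagger). \tag{27}
$$

We choose $X=-P_+H'E^{-1}P_-/2$ and make two replacements:

1. We replace $P_\pm$ by $(1\pm HE^{-1})/2$ and $|H|$ by $E$. By Eq. (25), the error per site is $O(\sqrt{\kappa\ell})$.
2. The traces then contain only finite products of $\boldsymbol\Phi$ and fixed, exponentially decaying kernels. In the contribution of each two-site cell, we replace $\boldsymbol\Phi$ everywhere by the value of $\Delta\boldsymbol\nu$ on one of its sites. The error is at most $C(\|\nabla\boldsymbol\Phi\|+\|r\|)=O(\sqrt{\kappa\ell})$.

For a uniform field $\Delta\boldsymbol\nu$, we have $|H|=E$ and $[H,H']=-2\Delta\psi\,\eta\,\varepsilon'$. The first term of Eq. (27) is then $-N\langle\varepsilon\varepsilon''/E\rangle_{\mathbf k}$, which equals $ND_0$ after integration by parts. The other two terms sum to $-{\rm Tr}(P_-H'P_+H'E^{-1})=-ND_0\psi^2$. Averaging over cells and disorder gives
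$$
D_s\le D_0\langle\!\langle1-\psi^2\rangle\!\rangle+O(\sqrt{\kappa\ell}). \tag{28}
$$
With Eq. (24), this is the second relation in Eq. (1). In particular, the superfluid depletion at half filling is not $O(\kappa)$ for any $U>0$.

## VII. Conclusion

Letting the density relax changes the weak-disorder theory of the lattice crossover at leading order. Equations (10)–(12) give the complete first-order corrections for all $U$ and all $n\ne1$. In the BEC regime the expansion parameter is $\kappa U^2/t^4$, so stronger attraction makes the superfluid more sensitive to disorder. On the half-filled square lattice, the condensate depletion is $1/\ln(t^2/\kappa)$ to leading order throughout the crossover. It turns into the perturbative result at $(n-1)^2\sim(\kappa/t^2)\ln(t^2/\kappa)$.

Several questions remain open. Near half filling we have proved only an upper bound on $D_s$, although Eq. (14) suggests that it is saturated. The nonperturbative sound speed and the half-filled cubic lattice are not treated. We have also not included zero-point fluctuations about the saddle point. Since the logarithmic law arises from the $O(3)$ pseudospin symmetry, we expect it to survive them, but we have not shown this.

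## Appendix: Derivation of Eq. (20)

We use hypercontractivity in the following form [16]. For a polynomial of degree at most two in the variables $V_i/\sqrt\kappa$, each $L^p$ norm with $p<\infty$ is bounded by a constant times the $L^2$ norm. The constant depends only on $p$ and the distribution. We write $\mathcal G_{\mathbf q}=(q^2+m^2)^{-1}$ and note that $c\kappa\ell\le m^2\le C\kappa\ell$.

### 1. Size of the response

Let $a_i$ be the sum of $|v_i|$ and of $|\nabla u|+|\nabla v|$ over the bonds at $i$. Plancherel's theorem and hypercontractivity give, for $p\le8$,
$$
\|a\|_p^2\le C\kappa\ell,\qquad \|u\|_p^2\le C/\ell. \tag{A1}
$$

We also need $\sup a\to0$. Let $F(\mathbf r)$ be the kernel of $\nabla(K+m^2)^{-1}$. Its symbol is bounded by $C\mathcal G^{1/2}$, and the second derivatives of the symbol by $C\mathcal G^{3/2}$. Hence $\sum|F|^2\le C\ell$ and $\sum|\mathbf r|^4|F|^2\le C/m^4$. The Cauchy-Schwarz inequality with weight $1+m^2\ell^{1/2}|\mathbf r|^2$ gives $\sum|F|\le C\ell^{1/4}/m$.

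The random part of $h$ is bounded by $C\sqrt\kappa$, and its staggered part contributes $O(|\mu|)$ to $a$. The kernel of $(M^{xx})^{-1}$ decays exponentially. Therefore
$$
\sup a\le C\ell^{-1/4}. \tag{A2}
$$

### 2. Expansion about $Y_0$

By Eq. (A2), $R=\sqrt{E^2+Y_0}\ge\Delta/2$. Equation (6) then gives the identity
$$
G(Y)=G(Y_0)+\tfrac14{\rm Tr}\big[(E^{-1}-R^{-1})(Y-Y_0)\big]+\Theta, \tag{A3}
$$
where $\Theta=\frac14{\rm Tr}(WR^{-1}W)$ and $W=|H|-R$. Since $Y-Y_0=|H|W+WR$, and $H$ is bounded,
$$
c\,{\rm Tr}(Y-Y_0)^2\le\Theta\le C\,{\rm Tr}(Y-Y_0)^2. \tag{A4}
$$

Let $\zeta_i^2$ be the sum of $(\rho_i-\rho_i^0)^2$ and of $|\nabla\boldsymbol\Phi-\mathbf p|^2$ over the bonds at $i$. Then $\|\zeta\|$ is comparable to $\|Y-Y_0\|$. Put $\tilde a=a+\zeta$.

We call a term *cubic* if it is bounded by products $a\tilde a\tilde a$ at three sites, summed with weights that decay exponentially in their separations. By Hölder's inequality and Eqs. (A1) and (A2), its average per site is at most
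$$
C\big(\sup a\,\|\zeta\|^2+\|a\|_4^2\|\zeta\|+\|a\|_3^3\big)\le o(1)\|\zeta\|^2+C(\kappa\ell)^{3/2}. \tag{A5}
$$
The symbol $\doteq$ will mean equality up to errors of this size.

We expand $R^{-1}=\frac2\pi\int_0^\infty d\omega\,(\omega^2+E^2+Y_0)^{-1}$ to first order in $Y_0$. Hölder's inequality for Schatten norms bounds the remainder by $C\|a\|_4^2$ in the norm $\|\cdot\|$. Applying the same expansion along the segment from $0$ to $Y_0$ controls $G(Y_0)$. Thus
$$
G(Y)\doteq2G_2(Y_0,Y)-G_2(Y_0)+\Theta , \tag{A6}
$$
where $G_2(\cdot,\cdot)$ is the bilinear form associated with Eq. (8).

### 3. Completing the square

Write $(\cdot,\cdot)$ for the sum over sites or bonds. Since the Pauli matrices are traceless and mutually orthogonal,
$$
G_2(Y[\rho,\mathbf p])=(\rho,B\rho)+(\mathbf p,A\mathbf p).
$$
Here $B_{\mathbf q}=\langle g\rangle_{\mathbf k}$, and $A$ is a real, symmetric, translation-invariant operator on bond fields. It acts identically on the three pseudospin components, and comparison with Eq. (9) gives $\nabla^\dagger A\nabla=K$. Both kernels decay exponentially, because $g$ is analytic in the momenta.

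We have $|r|\le|\rho|/\Delta\le C\tilde a$ and $\Delta|\nabla_{ij}\boldsymbol\nu|\le|\nabla_{ij}\boldsymbol\Phi|+|r_i|+|r_j|\le C(\tilde a_i+\tilde a_j)$. Summing the latter bound along lattice paths shows that moving a factor $\boldsymbol\nu$ or $\psi$ through $A$, $B$ or $\nabla$ in Eq. (A6) produces only cubic terms. In addition, $\rho=2\Delta r+r^2$ and
$$
\begin{aligned}
(\hat{\mathbf z}-\psi_i\boldsymbol\nu_i)\cdot\nabla_{ij}\boldsymbol\Phi&=(\Delta+r_j)\big(\nabla_{ij}\psi+\tfrac12\psi_i|\nabla_{ij}\boldsymbol\nu|^2\big),\\
\boldsymbol\nu_i\cdot\nabla_{ij}\boldsymbol\Phi&=\nabla_{ij}r-\tfrac12(\Delta+r_j)|\nabla_{ij}\boldsymbol\nu|^2 .
\end{aligned}
$$

Summing by parts and using $(K+4\Delta^2B)v=h$, we find
$$
\begin{aligned}
G_2(Y_0,Y)&\doteq\Delta(Ku,\psi)+(h,\psi r),\\
G_2(Y_0)&\doteq\sum_i\big[e_i(1-\psi_i^2)+h_iv_i\psi_i^2\big].
\end{aligned}
$$
Here $e_i$ is the sum of $(\nabla u)(A\nabla u)$ over the two bonds leaving $i$, so that $\sum_ie_i=(u,Ku)$. Since $\Phi^z=(\Delta+r)\psi$ and $h=(K+m^2)u$, the terms containing $r$ cancel in Eq. (16), and
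$$
G(Y)-2(h,\Phi^z)\doteq-(h,u)+\Theta+\sum_i\big[m^2(\Delta\psi_i-u_i)^2+(e_i-h_iv_i-m^2\Delta^2)\psi_i^2\big]. \tag{A7}
$$
It remains to bound the last term.

### 4. Random anisotropy

By Eq. (17), the disorder average of $e_i-h_iv_i$ is
$$
\frac\kappa{U^2}\int_{\mathbf q}\Big[\frac{K_{\mathbf q}}{(K_{\mathbf q}+m^2)^2}-\frac1{M^{xx}_{\mathbf q}}\Big]+\frac{\mu^2}{U^2}\Big[\frac{K_{\boldsymbol\pi}}{(K_{\boldsymbol\pi}+m^2)^2}-U\Big]=m^2\Delta^2+O(\kappa\ln\ell).
$$
This is the reason for the choice of $m$ in Eq. (18).

Let $w_i$ be the fluctuation about this average. It has a part quadratic in $V$, whose Fourier kernel is bounded by $C\mathcal G_{\mathbf k}^{1/2}\mathcal G_{\mathbf k'}^{1/2}$. The structure factor of this part is therefore at most $C\kappa^2\int_{\mathbf k}\mathcal G_{\mathbf k}\mathcal G_{\mathbf q-\mathbf k}$. The remaining part is linear in $V$, with structure factor at most $C\kappa\mu^2\mathcal G_{\mathbf q+\boldsymbol\pi}$.

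Set $y=(\nabla^\dagger\nabla+m^2)^{-1}w$. Young's convolution inequality gives
$$
\|\nabla y\|^2+m^2\|y\|^2\le C\kappa^2\Big(\int_{\mathbf q}\mathcal G_{\mathbf q}^{3/2}\Big)^2+C\kappa\mu^2\ell\le\frac{C\kappa^2}{m^2}.
$$
By hypercontractivity, $\|\nabla y\|_4^2$ obeys the same bound. Summing by parts and using $|\nabla_{ij}\psi^2|\le C(|\psi_i|+|\psi_j|)(\tilde a_i+\tilde a_j)$, we obtain
$$
\begin{aligned}
|\langle\!\langle w\psi^2\rangle\!\rangle|&\le C\|\nabla y\|\,\|\zeta\|+C\|\nabla y\|_4\|a\|_4\|\psi\|+m^2\|y\|\,\|\psi\|\\
&\le C\sqrt{\kappa/\ell}\,\|\zeta\|+C\kappa\|\psi\| .
\end{aligned}
$$

Now $\Delta\|\psi\|\le C\ell^{-1/2}+\|\Delta\psi-u\|$. Hence, for any fixed $\epsilon>0$ and small $\kappa$, the last term of Eq. (A7) averages to at most $\epsilon Z+C_\epsilon\kappa\ell^{-1/2}$ per site in magnitude. This includes the contribution $O(\kappa\ln\ell)\|\psi\|^2$ from the mean. Together with Eqs. (A4) and (A5), this proves Eq. (20).

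### 5. Trial configuration

Take $\theta=u/\Delta$, $\boldsymbol\nu=(\cos\theta,0,\sin\theta)$ and $r=\psi v$. Then $\rho-\rho^0=O(a^2)$ and
$$
\nabla\boldsymbol\Phi-\mathbf p=(\nabla u)(1-\cos\theta)(-\sin\theta,0,\cos\theta)+O(a^2),
$$
while $\Delta\psi-u=O(u^3)$. Equation (A1) gives
$$
Z\le C\big(\|a\|_4^2\|u\|_8^4+\|a\|_4^4+m^2\|u\|_6^6\big)\le C\kappa/\ell,
$$
as used in Sec. IV B.

## References

[1] K. Huang and H.-F. Meng, Phys. Rev. Lett. **69**, 644 (1992).

[2] S. Giorgini, L. Pitaevskii, and S. Stringari, Phys. Rev. B **49**, 12938 (1994).

[3] K. T. Geier, J. Maki, A. Biella, F. Dalfovo, S. Giorgini, and S. Stringari, arXiv:2407.17558.

[4] G. Orso, Phys. Rev. Lett. **99**, 250402 (2007).

[5] M. Iskin, *Quenched disorder and the BCS-BEC crossover in the Hubbard model*, arXiv:2509.09399.

[6] A. Ghosal, M. Randeria, and N. Trivedi, Phys. Rev. B **65**, 014501 (2001).

[7] G. Seibold, L. Benfatto, C. Castellani, and J. Lorenzana, Phys. Rev. Lett. **108**, 207004 (2012).

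[8] L. Zhang, *Disordered boson systems: A perturbative study*, arXiv:cond-mat/9304016.

[9] C. Huscroft and R. T. Scalettar, Phys. Rev. B **55**, 1185 (1997).

[10] B. J. Minchau and R. A. Pelcovits, Phys. Rev. B **32**, 3081 (1985).

[11] A. A. Berzin, A. I. Morosov, and A. S. Sigov, arXiv:1603.03687.

[12] N. Crawford and W. M. Ruszel, *Random field induced order in two dimensions*, arXiv:2111.00241.

[13] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[14] L. Belkhir and M. Randeria, Phys. Rev. B **49**, 6829 (1994).

[15] R. Micnas, J. Ranninger, and S. Robaszkiewicz, Rev. Mod. Phys. **62**, 113 (1990).

[16] E. Mossel, R. O'Donnell, and K. Oleszkiewicz, Ann. Math. **171**, 295 (2010).
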